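\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=3pt,topsep=3pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathscr O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sL}{\mathscr L}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

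\title[Log canonical Fano sixfolds violating Kodaira vanishing]
{Log canonical Fano sixfolds violating Kodaira vanishing in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent
In characteristic $0$, Kodaira vanishing holds on every projective variety $X$ with log canonical singularities: if $A$ is an ample $\bQ$-Cartier Weil divisor, then $H^i(X,\sO_X(K_X+A))=0$ for $i>0$ \cite[5.6.4]{Fuj17}. In particular, the structure sheaf of a log canonical Fano variety has no higher cohomology.

In characteristic $p$ this fails even for smooth Fano varieties. Kov\'acs \cite{Kov18} showed that $\omega_X^{-2}$ violates Kodaira vanishing on the Fano sixfold of characteristic $2$ described in \cite{LR97}, and deduced that canonical singularities need not be Cohen--Macaulay. He asked what happens in other characteristics, and whether $\omega_X^{-1}$ can violate Kodaira vanishing. Totaro \cite{Tot19} then found smooth Fano counterexamples of dimension $2p-1$ for all $p\geq 3$, and Bernasconi \cite{Ber19} found terminal Fano varieties of dimension $2p+2$ with $H^2(X,\sO_X)\neq0$. Recently Waldron and Witaszek \cite{WW26} constructed a smooth Fano fourfold with $H^1(X,\sO_X)\neq 0$ for $p=2$.

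In all of these examples $p$ is small compared with the dimension. This led Totaro to ask, for smooth Fano varieties or in greater generality, whether there is a number $p_0(n)$ such that Kodaira vanishing holds on all $n$-dimensional Fano varieties of characteristic $p\geq p_0(n)$ \cite[\S6]{Tot19}. For klt Fano varieties the answer is yes if $n=2$ \cite{CTW17,ABL22} and, by a recent preprint of Jiang \cite{Jia26}, if $n=3$.

We show that the answer is no for log canonical singularities, the generality in which the theorem above holds in characteristic $0$. The case $i=2$ of the following result gives sixfolds in every characteristic.

\begin{thm}\label{thm:main1}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $i\geq 2$ and $N\geq 1$ be integers. Then there exist a Fano variety $X$ over $k$ and an ample, globally generated line bundle $\sL$ on $X$ such that
\begin{enumerate}
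\item $\dim X=i+4$ and $X$ has log canonical singularities,
\item $h^i(X,\sO_X)\geq N$, and
\item $h^i(X,\omega_X\otimes\sL^s)\geq N$ for $s=1,\dots,N$.
\end{enumerate}
\end{thm}

Taking products with projective spaces, we see that $p_0(n)$ does not exist for log canonical Fano varieties of any dimension $n\geq 6$. If $p$ is odd, then (i) and (ii) can be achieved on a rational variety; see Proposition~\ref{prop:rational}.

The non-vanishing found by Kov\'acs for $p=2$ occurs in dimension $5$ for all $p\geq5$, on Fano varieties whose anticanonical degree does not depend on $p$. As in his paper, the anticanonical cone gives a local consequence.

\begin{thm}\label{thm:main2}
Let $k$ be an algebraically closed field of characteristic $p\geq 5$. Then there exists a log canonical Fano fivefold $X$ over $k$ with the following properties:
\begin{enumerate}[label={\rm(\alph*)}]
\item $(-K_X)^5=1620$ and $H^1(X,\sO_X(-K_X))\neq 0$,
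\item the cone $Y=\Spec\bigoplus_{m\geq0}H^0(X,\sO_X(-mK_X))$ is log canonical, its vertex $\fm$ is not a log canonical center, and $\omega_Y\simeq\sO_Y$,
\item $H^2_\fm(\sO_Y)$ is non-zero in degree $1$.
\end{enumerate}
\end{thm}

Log canonical singularities of unexpectedly small depth were already known in every characteristic \cite{ABP24}. The new feature in (c) is that the degree is positive. In characteristic $0$ this is ruled out by the theorem of Koll\'ar and Kov\'acs that log canonical singularities are Du Bois \cite{KK10}, cf.\ \cite[\S4]{Ma15}.

These varieties are not klt, and we do not settle Totaro's question for klt Fano varieties, nor his companion question whether klt singularities of a given dimension are Cohen--Macaulay for large $p$. In the klt case our method gives the following, which lowers the dimension of the known examples with $H^2(X,\sO_X)\ne0$ from order $p$ to order $\sqrt p$.

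\begin{thm}\label{thm:main3}
Let $k$ be an algebraically closed field of characteristic $p\geq 3$, and let $N\geq1$. Then there exists a klt Fano variety $X$ over $k$ with $\dim X<\sqrt{2p}+5$ and $h^2(X,\sO_X)\geq N$.
\end{thm}

All the examples come from quotients $(Z\times V)/G$, where $G=\bZ/p$. The first factor is a toric Fano variety with an action for which $Z/G$ has a great deal of cohomology. The second factor has a fixed point, so $Z/G$ is a retract of $(Z\times V)/G$ and this cohomology survives. The second factor also controls the singularities. When $V$ is a cone over an elliptic curve on which $G$ acts by translations, the quotient is log canonical for every action on $Z$, and this costs two dimensions regardless of $p$.

Dividing a product by a $p$-torsion translation of an elliptic curve is a classical source of wild fibers \cite{KU85}. Cones over elliptic fibrations with wild fibers were used by Koll\'ar \cite{Kol22} and by Arvidsson, Bernasconi and Patakfalvi \cite{ABP24} to construct pathological log canonical singularities in all characteristics. These are the closest predecessors of our construction. For Theorem~\ref{thm:main3} we replace the cone by a projective version of the linear actions studied by Yasuda \cite{Yas14,Yas19}.

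\section{Fano varieties via wild quotients}

\noindent
Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $G=\langle\sigma\rangle$ is a cyclic group of order $p$.

\begin{defn}
A \emph{Fano variety} is a normal projective variety $X$ such that $-K_X$ is $\bQ$-Cartier and ample. We write $\omega_X^{[m]}=\sO_X(mK_X)$, and we use \emph{klt} and \emph{log canonical} as in \cite[2.8]{Kol13}.

A \emph{$G$-variety} is a normal projective variety $M$ with an action of $G$. If $M$ is toric, the action is not required to respect the toric structure. If $\pi:M\to M/G$ is the quotient map and $\sF$ is a $G$-linearized coherent sheaf on $M$, then $\sF^G$ denotes the sheaf $(\pi_*\sF)^G$ on $M/G$.
\end{defn}

Since $\Hom(G,k^\times)$ is trivial, a reflexive sheaf of rank $1$ on a $G$-variety has at most one linearization. Isomorphisms between such linearized sheaves are therefore automatically equivariant.

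\begin{say}\label{say:quotient}
Suppose that $G$ acts freely in codimension $1$ on $M$, and let $X=M/G$. Then $\pi$ is \'etale in codimension $1$, so
\[
K_M=\pi^*K_X\qquad\text{and}\qquad \omega_X^{[m]}\simeq\bigl(\omega_M^{[m]}\bigr)^G .
\]
If $mK_M$ is Cartier, then so is its norm $pmK_X$. Ampleness descends along finite surjective morphisms, so if $M$ is Fano, then $X$ is Fano.
\end{say}

\begin{lem}\label{lem:retract}
Let $Z$ and $V$ be $G$-varieties, $v\in V$ a fixed point, and $D\geq0$ a $G$-invariant Cartier divisor on $V$ whose support does not contain $v$. Then for every $G$-linearized coherent sheaf $\sF$ on $Z$, pull-back gives a split injection
\[
H^i\bigl(Z/G,\sF^G\bigr)\hookrightarrow H^i\bigl((Z\times V)/G,(\sF\boxtimes\sO_V(D))^G\bigr).
\]
\end{lem}

\begin{proof}
The projection to $Z$ and the inclusion of $Z\times\{v\}$ induce morphisms $\alpha:(Z\times V)/G\to Z/G$ and $\beta:Z/G\to (Z\times V)/G$ with $\alpha\circ\beta=\mathrm{id}$. Put $\sG=(\sF\boxtimes\sO_V(D))^G$. The canonical section of $\sO_V(D)$ is invariant and trivializes $\sO_V(D)$ near $v$. Multiplication by this section gives a map $\sF^G\to\alpha_*\sG$, and restriction to $Z\times\{v\}$ gives a map $\sG\to\beta_*\sF^G$. The composite
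\[
\sF^G\to\alpha_*\sG\to\alpha_*\beta_*\sF^G=\sF^G
\]
is the identity. Hence so is the composite of the induced maps $H^i(\sF^G)\to H^i(\sG)\to H^i(\sF^G)$.
\end{proof}

\noindent
We will use two choices of $V$. Here is the first.

\begin{say}\label{say:cone}
Let $E$ be an ordinary elliptic curve, identify $G$ with $E[p](k)$, and let $G$ act on $E$ by translations. Embed $E'=E/G$ as a plane cubic using the divisor $3[0]$. The pull-back of $\sO_{E'}(1)$ to $E$ is the $G$-linearized line bundle $\sO_E(3\sum_{g\in G}[g])$ of degree $3p$. Let $C$ be the normal projective cone over $E$ for this line bundle, $v$ its vertex, and $E_\infty$ its section at infinity. Then $G$ acts on $C$, the quotient $C'=C/G\subset\bP^3$ is the cubic cone over $E'$, and $\sO_{C'}(1)$ pulls back to $\sO_C(E_\infty)$.

Let $\mu:\wt C\to C$ be the standard resolution by a $\bP^1$-bundle over $E$, with exceptional section $E_0$. Then $K_{\wt C}\sim-E_0-E_\infty$, and hence
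\[
\omega_C\simeq\sO_C(-E_\infty)\qquad\text{and}\qquad K_{\wt C}+E_0=\mu^*K_C .
\]
The map $\wt C\to E$ is equivariant, so $G$ acts freely on $\wt C$. The only fixed point on $C$ is $v$.
\end{say}

\begin{prop}\label{prop:lc}
Let $Z$ be a toric Fano variety with any action of $G$. Then $X=(Z\times C)/G$ is a log canonical Fano variety.
\end{prop}

\begin{proof}
The fixed locus in $Z\times C$ is contained in $Z\times\{v\}$, which has codimension $2$. So $X$ is Fano by \ref{say:quotient}.

Let $\wt\pi:Z\times\wt C\to\wt X=(Z\times\wt C)/G$ be the quotient map, let $S=(Z\times E_0)/G$, and let $\phi:\wt X\to X$ be the induced proper birational morphism. The action on $Z\times\wt C$ is free, so $\wt\pi$ is \'etale. Computing all canonical divisors from one rational top form on $X$, we get
\[
\wt\pi^*(K_{\wt X}+S)=K_{Z\times\wt C}+Z\times E_0=(\mathrm{id}\times\mu)^*K_{Z\times C}=\wt\pi^*\phi^*K_X .
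\]
Thus $K_{\wt X}+S=\phi^*K_X$. A toric resolution of $Z$ shows that $(Z\times\wt C,Z\times E_0)$ is log canonical. Since $\wt\pi$ is \'etale and surjective, $(\wt X,S)$ is log canonical, and therefore so is $X$.
\end{proof}

The second choice of $V$ is a projective space. The numerical condition below is the one found by Yasuda for linear quotients \cite{Yas14}. We give a direct proof, since we need to allow an arbitrary action on $Z$.

\begin{prop}\label{prop:klt}
Assume that $2\leq n\leq p-1$ and $n(n+1)/2\geq p$. Let $G$ act on $\bP^n$ by $\sigma z_i=z_i+z_{i+1}$ for $0\le i\le n$, where $z_{n+1}=0$. Let $Z$ be a toric Fano variety with any action of $G$. Then $X=(Z\times\bP^n)/G$ is a klt Fano variety.
\end{prop}

\begin{proof}
Put $M=Z\times\bP^n$. The only fixed point of $\bP^n$ is $v=[1:0:\dots:0]$, so $X$ is Fano by \ref{say:quotient}.

Let $F$ be a prime divisor over $X$ and $F'$ a prime divisor over $M$ lying above it. Let $\nu$ be the order of vanishing along $F'$, and write $A_X(F)$ and $A_M(F')$ for the log discrepancies. As $M$ is toric, $A_M(F')>0$. If the inertia group of $\nu$ is trivial, then $A_X(F)=A_M(F')$ and we are done.

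Assume then that the inertia group is $G$. The center of $\nu$ on $M$ is pointwise fixed, so it lies in $Z\times\{v\}$. Let $\epsilon$ be the ramification index. Either $\epsilon=p$, and we let $u$ be a uniformizer of $\nu$, or $\epsilon=1$, and we let $u$ lift a generator of the residue field extension, which has degree $p$. In both cases $1,u,\dots,u^{p-1}$ is a basis of the valuation ring of $F'$ over that of $F$, and
\[
\nu\Bigl(\sum_{i=0}^{p-1}c_iu^i\Bigr)=\min_i\nu(c_iu^i)\qquad\text{for } c_i\in k(X).
\]
Put $j=\nu(\sigma u/u-1)\geq0$. Expanding in this basis shows that
\begin{equation}\label{eq:jump}
\nu(\sigma f-f)\geq\nu(f)+j\qquad\text{for all } f\in k(M).
\end{equation}
By \cite[III, \S6]{Ser79} the different has order
\[
\sum_{g\neq1}\nu(gu-u)=(p-1)(j+\nu(u))=(p-1)j+\epsilon-1,
\]
so the ramification formula reads
\begin{equation}\label{eq:ram}
\epsilon A_X(F)=A_M(F')-(p-1)j .
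\end{equation}
We may thus assume that $j>0$.

The functions $u_i=z_i/z_0$, $1\leq i\leq n$, satisfy $\nu(u_i)>0$ and
\[
\sigma u_i-u_i=\frac{u_{i+1}-u_1u_i}{1+u_1},\qquad\text{where } u_{n+1}=0 .
\]
Applying \eqref{eq:jump} to $u_n$ gives $\nu(u_1)\geq j$. Applying it to $u_i$ for $i<n$ then gives $\nu(u_{i+1})\geq\nu(u_i)+j$. Hence $\nu(u_i)\geq ij$. The toric pair $(M,\sum_{i=1}^n(z_i=0))$ is log canonical, so
\[
A_M(F')\geq\sum_{i=1}^n\nu(u_i)\geq\frac{n(n+1)}2\,j\geq pj .
\]
Now \eqref{eq:ram} gives $A_X(F)>0$.
\end{proof}

\section{The construction of the toric factor}\label{sec:construction}

\noindent
Fix integers $r\geq1$ and $w\geq1$, and put $d=(r+1)w-1$. Grade the polynomial ring
\[
P=k[x_0,\dots,x_r,e,y_0,y_1]
\]
by $\bZ^2$, with $\deg x_j=(0,1)$, $\deg e=(1,0)$ and $\deg y_i=(w,d)$. Let $\kappa=(2w+1,2d+r+1)$ be the degree of the product of all the variables. The value of $d$ is chosen so that
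\begin{equation}\label{eq:kappa}
w\kappa=(2w+1)(w,d)+(0,1).
\end{equation}
Let $G$ act on $P$ by fixing $x_0,\dots,x_r,e$ and setting
\[
\sigma y_i=y_i+e^wx_i^d\qquad(i=0,1).
\]
This action preserves the grading. Let $t$ be an invariant variable of degree $1$, and define
\[
R=\bigoplus_{m\geq0}R_m\ \text{ with }R_m=P_{m\kappa},\qquad Z=\Proj R[t],\qquad W=Z/G=\Proj R^G[t].
\]
The twisting sheaves of these two projective spectra are related by $\sO_Z(q)^G=\sO_W(q)$ for all $q\in\bZ$.

\begin{lem}\label{lem:fano}
The variety $Z$ is a toric Fano variety of dimension $r+3$, and $\omega_Z\simeq\sO_Z(-2)$.
\end{lem}

\begin{proof}
The exponent vectors whose degree lies in $\bZ\kappa$ form a lattice of rank $r+3$ containing $(1,\dots,1)$, and $R$ is spanned by the monomials given by its non-negative elements. So $R$ is a normal toric ring of dimension $r+3$. Its canonical module is spanned by the monomials of $R$ with all exponents positive \cite[6.3.5]{BH93}. These are the multiples of the product of all the variables, an element $f\in R_1$. Thus the canonical module of $R[t]$ is $R[t](-2)$, and $\omega_Z\simeq\sO_Z(-2)$.

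The prime divisor $H=(t=0)\subset Z$ is $\bQ$-Cartier and ample. The open set $D_+(t)\cup D_+(f)$ has complement of codimension at least $2$, and on it $\sO_Z(q)\simeq\sO_Z(qH)$. Hence $-K_Z\sim2H$.
\end{proof}

\noindent
The following elements of $P$ are invariant:
\[
\Delta=x_1^dy_0-x_0^dy_1,\qquad g_i=y_i^p-(e^wx_i^d)^{p-1}y_i\quad(i=0,1).
\]
Their degrees are
\begin{equation}\label{eq:degrees}
\deg\Delta=(w,d)+(0,d),\qquad\deg g_i=p(w,d).
\end{equation}
Let $Q=k[x_0,\dots,x_r,e,g_0,g_1]$. This is a polynomial ring over which $P$ is free of rank $p^2$. The next lemma is a variant of the classical computation of the vector invariants of $\bZ/p$, cf.\ \cite{CH97}.

\begin{lem}\label{lem:invariants}
The ring $P^G$ is a free $Q$-module with basis $1,\Delta,\dots,\Delta^{p-1}$.
\end{lem}

\begin{proof}
Let $B=Q[\Delta]\subseteq P^G$. The ring $P[1/x_0]$ is a polynomial ring in $y_0$ over the invariant subring $k[x_0^{\pm1},x_1,\dots,x_r,e,\Delta]$, and $\sigma$ acts by a non-zero translation of $y_0$. An invariant polynomial of degree less than $p$ in $y_0$ takes the same value at $p$ distinct points, so it is constant. Division by the monic invariant polynomial $g_0$ now shows that $P^G[1/x_0]=B[1/x_0]$. By symmetry, $P^G[1/x_1]=B[1/x_1]$.

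In particular $\Delta$ generates $\Frac P^G$ over $\Frac Q$, an extension of degree $p$. Since
\[
\Delta^p-(e^wx_0^dx_1^d)^{p-1}\Delta=x_1^{dp}g_0-x_0^{dp}g_1,
\]
the ring $B$ is free over $Q$ with the stated basis. Freeness implies that $B=B[1/x_0]\cap B[1/x_1]$, and this intersection contains $P^G$.
\end{proof}

\begin{lem}\label{lem:irrelevant}
The elements
\begin{equation}\label{eq:sections}
x_j^p\,g_i^{2w+1},\qquad \bigl(x_j^{(2w+1)d+1}e^{(2w+1)w}\bigr)^p\qquad(0\leq j\leq r,\ i=0,1)
\end{equation}
lie in $R^G_{pw}$. In $\Spec P^G$ they have the same zero locus as $R^G_+$, namely
\[
V(x_0,\dots,x_r)\cup V(e,g_0,g_1).
\]
Consequently $\sO_W(pw)$ is an ample, globally generated line bundle. Its pull-back to $Z$ is $\sO_Z(pw)$, and $\sO_Z(q)\otimes\sO_Z(pw)\simeq\sO_Z(q+pw)$ for all $q$.
\end{lem}

\begin{proof}
The degrees are given by \eqref{eq:kappa} and \eqref{eq:degrees}, and the zero locus of \eqref{eq:sections} is clearly the displayed set. To see that $R^G_+$ vanishes there, we may work on the finite cover $\Spec P$, where the set becomes $V(x_0,\dots,x_r)\cup V(e,y_0,y_1)$. Consider a monomial of degree $m\kappa$ with $m>0$. It involves one of $e,y_0,y_1$, because the first coordinate of $\kappa$ is positive. It also involves some $x_j$. Indeed, the degree of a non-constant monomial in $e,y_0,y_1$ has slope at most $d/w$, while $\kappa$ has larger slope by \eqref{eq:kappa}.

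Since $R^G$ is a direct summand of $P^G$ as an $R^G$-module, it follows that the elements \eqref{eq:sections} generate $R^G_+$ up to radical. Hence $W$ and $Z$ are covered by the open sets $D_+(h)$, where $h$ is $t^{pw}$ or one of these elements. On each of them $h$ is a homogeneous unit of degree $pw$, which gives the remaining assertions.
\end{proof}

\section{Fano varieties violating Kodaira vanishing}

\noindent
We keep the notation of Section~\ref{sec:construction}, and write $H^i_+$ for local cohomology with support in the irrelevant ideal of a graded ring. We first find classes in $H^{r+1}_+(R^G)$ of positive degree.

\begin{lem}\label{lem:classes}
Let $a\geq1$, and write $a(2w+1)=l+pc$ with $0\leq l<p$. Then $H^{r+1}_+(R^G)_{aw}$ contains linearly independent classes
\begin{equation}\label{eq:classes}
\frac{\Delta^l\,g_0^c}{x_0^{b_0}\cdots x_r^{b_r}},\qquad\text{where } b_j\geq1\text{ and }\ b_0+\dots+b_r=ld-a .
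\end{equation}
In particular, if $ld>a$, then its dimension is at least $\binom{ld-a-1}{r}$.
\end{lem}

\begin{proof}
Let $U\subset\Spec P^G$ be the complement of the zero locus of $R^G_+$. Consider the \v Cech complex of $P^G$ for a set of homogeneous generators of $R^G_+$. Its part of degree $m\kappa$ is the part of degree $m$ of the \v Cech complex of $R^G$. As $r\geq1$, this gives
\[
H^{r+1}_+(R^G)_m\simeq H^r(U,\sO_U)_{m\kappa}.
\]
By Lemma~\ref{lem:irrelevant}, $U$ is the preimage of
\[
U_0=(\bA^{r+1}\setminus0)\times(\bA^3\setminus0)\subset\Spec Q
\]
under the finite morphism $\Spec P^G\to\Spec Q$. By Lemma~\ref{lem:invariants},
\[
H^r(U,\sO_U)=\bigoplus_{i=0}^{p-1}\Delta^i\cdot H^r(U_0,\sO_{U_0}).
\]
The K\"unneth formula shows that $H^r(U_0,\sO_{U_0})$ has the direct summand
\[
H^r(\bA^{r+1}\setminus0,\sO)\otimes_k k[e,g_0,g_1],
\]
and the monomials $x_0^{-b_0}\cdots x_r^{-b_r}$ with all $b_j\geq1$ form a basis of the first factor. So the classes \eqref{eq:classes} are linearly independent. By \eqref{eq:degrees} and \eqref{eq:kappa} their degree is
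\[
(l+pc)(w,d)+\Bigl(0,\ ld-\sum b_j\Bigr)=a(2w+1)(w,d)+(0,a)=aw\kappa .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:W}
Let $r,N\geq1$ and $a=pN+1$. Let $w$ be a multiple of $p$ so large that $d\geq a+N+r+1$. Then
\[
h^{r+1}(W,\sO_W(q))\geq N\qquad\text{for every } q<aw .
\]
\end{thm}

\begin{proof}
We have $a(2w+1)\equiv1\pmod p$, so $l=1$ in Lemma~\ref{lem:classes}, and
\[
\dim H^{r+1}_+(R^G)_{aw}\geq\binom{d-a-1}{r}\geq\binom{N+r}{r}\geq N .
\]
Moreover,
\[
H^{r+2}_+(R^G[t])\simeq H^{r+1}_+(R^G)\otimes_k t^{-1}k[t^{-1}].
\]
Taking the part of degree $q$ gives
\begin{equation}\label{eq:cone}
H^{r+1}(W,\sO_W(q))\simeq\bigoplus_{m>q}H^{r+1}_+(R^G)_m\cdot t^{q-m},
\end{equation}
and the summand with $m=aw$ occurs whenever $q<aw$.
\end{proof}

\begin{rem}
The characteristic enters through the fact that the translation $\sigma$ has finite order. Because of this $W$ is a finite quotient of $Z$, and yet its cohomology is not a summand of the cohomology of $Z$. By itself this says little about Kodaira vanishing, because we have no control over the singularities of $W$. Propositions~\ref{prop:lc} and~\ref{prop:klt} supply that control.
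\end{rem}

\begin{cor}\label{cor:main1}
Theorem~\ref{thm:main1} holds.
\end{cor}

\begin{proof}
Take $r=i-1$, choose $a$ and $w$ as in Theorem~\ref{thm:W}, and let $X=(Z\times C)/G$. By Lemma~\ref{lem:fano} and Proposition~\ref{prop:lc}, $X$ is a log canonical Fano variety of dimension $r+5=i+4$. By Lemma~\ref{lem:retract} and Theorem~\ref{thm:W},
\[
h^i(X,\sO_X)\geq h^i(W,\sO_W)\geq N .
\]

Let $\sL$ be the pull-back of $\sO_W(pw)\boxtimes\sO_{C'}(1)$ by the finite morphism $X\to W\times C'$. It is an ample, globally generated line bundle by Lemma~\ref{lem:irrelevant}, and its pull-back to $Z\times C$ is $\sO_Z(pw)\boxtimes\sO_C(E_\infty)$. From \ref{say:quotient}, \ref{say:cone}, Lemma~\ref{lem:fano} and the projection formula we obtain
\[
\omega_X\otimes\sL^s\simeq\bigl(\sO_Z(pws-2)\boxtimes\sO_C((s-1)E_\infty)\bigr)^G .
\]
For $1\leq s\leq N$ the divisor $(s-1)E_\infty$ is effective, invariant and disjoint from $v$, and $pws-2<aw$. So Lemma~\ref{lem:retract} and Theorem~\ref{thm:W} give
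\[
h^i(X,\omega_X\otimes\sL^s)\geq h^i(W,\sO_W(pws-2))\geq N .\qedhere
\]
\end{proof}

\begin{cor}
Theorem~\ref{thm:main2} holds.
\end{cor}

\begin{proof}
Take $r=w=1$, so that $d=1$ and $\kappa=(3,4)$. Then $P$ is the Cox ring of the blow-up $T$ of a line in $\bP^3$, the map to $\bP^3$ being $[ex_0:ex_1:y_0:y_1]$. This is a smooth toric Fano threefold with $(-K_T)^3=54$ and anticanonical ring $R$. Put $M=T\times C$ and $X=M/G$. By Proposition~\ref{prop:lc}, $X$ is a log canonical Fano fivefold, and
\[
(-K_X)^5=\frac1p\binom52\cdot54\cdot3p=1620 .
\]
Apply Lemma~\ref{lem:classes} with $a=1$. As $p\geq5$, we have $l=3$, and so
\[
0\neq\frac{\Delta^3}{x_0x_1}\in H^2_+(R^G)_1\simeq H^1\bigl(T/G,(\omega_T^{-1})^G\bigr).
\]
Since $\omega_X^{[-1]}\simeq(\omega_T^{-1}\boxtimes\sO_C(E_\infty))^G$, Lemma~\ref{lem:retract} proves (a).

By \ref{say:quotient}, $Y$ is the quotient by $G$ of the affine cone over $M$ for the ample line bundle $\omega_M^{-1}$. Hence $H^2_\fm(\sO_Y)_1\simeq H^1(X,\omega_X^{[-1]})$, which proves (c).

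For (b), let $L$ be the total space of the pull-back of $\omega_M$ to $T\times\wt C$, and let $S_L\subset L$ be the preimage of $T\times E_0$. Then $L$ is a resolution of the cone over $M$. The pull-back of $\omega_M$ is $\omega_{T\times\wt C}(T\times E_0)$, so $\omega_L(S_L)$ is equivariantly trivial. The action of $G$ on $L$ is free. Thus $\phi:\wt Y=L/G\to Y$ is a resolution, $S=S_L/G$ is a smooth prime divisor, and $K_{\wt Y}+S\sim0$. The image $\phi(S)$ has dimension $4$, so $S$ is exceptional. It follows that $K_Y\sim0$ and $K_{\wt Y}+S=\phi^*K_Y$. Therefore $Y$ is log canonical, and $\phi(S)$ is its only log canonical center.
\end{proof}

\begin{cor}
Theorem~\ref{thm:main3} holds.
\end{cor}

\begin{proof}
Let $n$ be the least positive integer with $n(n+1)/2\geq p$. Since $p\geq3$, we have $2\leq n\leq p-1$, and minimality gives $n<\sqrt{2p}+1$. Take $Z$ as in Theorem~\ref{thm:W} with $r=1$. By Proposition~\ref{prop:klt}, $X=(Z\times\bP^n)/G$ is a klt Fano variety of dimension $n+4$. By Lemma~\ref{lem:retract}, $h^2(X,\sO_X)\geq h^2(W,\sO_W)\geq N$.
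\end{proof}

The varieties of Corollary~\ref{cor:main1} admit a dominant rational map to the elliptic curve $E'$. We finish by showing that this can be avoided.

\begin{prop}\label{prop:rational}
Assume that $p$ is odd. For all $i\geq2$ and $N\geq1$ there exists a rational log canonical Fano variety $X^+$ of dimension $i+4$ with $h^i(X^+,\sO_{X^+})\geq N$.
\end{prop}

\begin{proof}
In the proof of Corollary~\ref{cor:main1} choose $w$ odd. Let $\iota$ act on $Z$ by changing the signs of $y_0,y_1,t$. Let it act on $E$ by $-1$, and hence on $C$, using the invariant divisor $3\sum_{g\in G}[g]$. On both $Z$ and $C$ we have $\iota\sigma\iota=\sigma^{-1}$, and the dihedral group $\Gamma=\langle\sigma,\iota\rangle$ of order $2p$ acts faithfully on each of them. So $\Gamma$ acts freely in codimension $1$ on $Z\times C$. Put $X^+=(Z\times C)/\Gamma$. Then $X\to X^+$ is a double cover that is \'etale in codimension $1$. As $p\neq2$, $X^+$ is a log canonical Fano variety \cite[2.43]{Kol13}, and
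\[
H^i(X^+,\sO_{X^+})=H^i(X,\sO_X)^\iota\supseteq H^i(W,\sO_W)^\iota .
\]
By \eqref{eq:classes} and \eqref{eq:cone}, the classes we found in $H^i(W,\sO_W)$ have the form $\Delta g_0^c\,x_0^{-b_0}\cdots x_r^{-b_r}t^{-aw}$ with $1+pc=a(2w+1)$. The involution multiplies them by $(-1)^{1+c+aw}$. This sign is $+1$, because $1+c\equiv a\equiv aw\pmod2$. So $h^i(X^+,\sO_{X^+})\geq N$.

It remains to prove rationality. The surface $C$ is equivariantly birational to $E\times\bA^1$, with the trivial action on the coordinate $\lambda$ of $\bA^1$. The field $k(Z)$ is generated by the algebraically independent elements
\[
x_1/x_0,\dots,x_r/x_0,\qquad \eta_j=\frac{y_j}{e^wx_j^d}\quad(j=0,1),\qquad\tau=\frac{t}{e^{2w+1}x_0^{2d+r+1}} .
\]
Here $\sigma\eta_j=\eta_j+1$ and $\sigma\tau=\tau$, while $\iota$ changes the signs of $\eta_j$ and $\tau$. By Artin--Schreier theory there is $\eta\in k(E)$ with $\sigma\eta=\eta+1$. Replacing $\eta$ by $(\eta-\iota\eta)/2$, we may assume that $\iota\eta=-\eta$. Choose also $0\neq\theta\in k(E')$ with $\iota\theta=-\theta$. Then
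\[
\lambda,\quad x_1/x_0,\ \dots,\ x_r/x_0,\quad\theta(\eta_0-\eta),\quad\theta(\eta_1-\eta),\quad\theta\tau
\]
are $\Gamma$-invariant, algebraically independent over $k(E)$, and generate $k(Z\times C)$ over $k(E)$. Hence $k(X^+)$ is purely transcendental over $k(E)^\Gamma\simeq k(\bP^1)$.
\end{proof}

\end{document}
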